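\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\Po}{{\mathtt P}_{\!\omega}}
\newcommand{\Eo}{{\mathtt E}_\omega}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\title{Sharp tail threshold for the classification of one-dimensional
random walks in random environment with unbounded jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniformly elliptic random walk with bounded jumps in an i.i.d.\
environment on~$\Z$ is either recurrent or transient in a
deterministic direction. We determine how far this classification
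extends to unbounded jumps. Suppose that jumps of size at least~$s$
have probability $O(e^{-s^\beta})$, uniformly in the environment.
If $\beta>1/2$, the classification holds, and we give a criterion
which decides between the cases. If $\beta<1/2$, it is false: there
are arbitrarily small i.i.d.\ perturbations of the simple random walk
which are transient and yet change sign infinitely often. The positive
result rests on an inequality between the costs of crossing an
interval in the two directions, valid for arbitrary jumps. For
stationary ergodic environments, even the zero-one law fails
with tails $e^{-s/\ln s}$.
\\[.3cm]\textbf{Keywords:} random walk in random environment, unbounded
jumps, recurrence, oscillating transience, zero-one law, traps
\\[.3cm]\textbf{AMS subject classifications:} 60K37. Secondary: 60J10
\end{abstract}

\section{Introduction}

A random walk in random environment (RWRE) on~$\Z$ is a Markov chain
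whose jump distribution at each site is drawn at random and then kept
fixed. The first question about it is where it goes. For a homogeneous
walk with integrable jumps there are three possibilities, by the law
of large numbers and the Chung--Fuchs theorem: the walk tends
to~$+\infty$, it tends to~$-\infty$, or it is recurrent. A fourth
behavior, in which the walk leaves every finite set but keeps jumping
over it, requires jumps with infinite mean.

The theory of one-dimensional RWRE starts from the same trichotomy.
It was proved by Solomon~\cite{Sol} for nearest neighbor jumps, by
Key~\cite{Key} for bounded jumps, and by Bolthausen and
Goldsheid~\cite{BG} on strips. The last two proofs use products of
finite random matrices, and so depend on the boundedness of the jumps.

Much less is known for unbounded jumps. Andjel~\cite{A} proved a
zero-one law under exponential tails, and deduced recurrence when the
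law of the environment is symmetric. Comets and Popov~\cite{CP},
motivated by Knudsen billiards, proved a law of large numbers under
polynomial tails. They assume a uniform transience condition which
excludes traps, and ask how it can be weakened. Wang~\cite{W} obtained
a law of large numbers assuming instead that a ladder time has finite
mean. In both papers, transience to the right is built into the
hypotheses. As far as we know, it has remained undecided whether the
trichotomy itself survives beyond exponential tails. The recent
directional zero-one law~\cite{OAI} concerns nearest neighbor walks
on~$\Z^d$ and does not address recurrence.

We answer this question for uniformly elliptic i.i.d.\ environments.
With a uniform tail bound $e^{-s^\beta}$, the trichotomy holds for all
$\beta>1/2$ and fails for all $\beta<1/2$. In particular, no moment
condition on the jumps is sufficient, however weak the disorder. So,
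if the no-trap condition is removed from the setting of~\cite{CP},
a regime appears which has no analogue for bounded jumps.
We do not decide the case $\beta=1/2$.

Let us explain the exponent. The walk uses a jump of size~$s$ only
after waiting for a time of order~$e^{s^\beta}$. We show that, whatever
the jumps, it leaves an interval of length~$s$ within time
$\exp(s^{1/2+o(1)})$, as Sina\"{\i}'s walk~\cite{Sin} does. No potential
is available here, and we obtain this bound from an inequality for the
product of two crossing costs. For $\beta>1/2$, it lets us discard the
long jumps one scale at a time. For $\beta<1/2$, on the contrary, rare
long jumps can reverse the drift produced by all the shorter ones. The
places where the long jumps are missing then become deeper traps, and
these activate still longer jumps. At each scale the walk changes
direction and jumps over the origin.

Section~\ref{s_results} contains the statements. The case $\beta>1/2$
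is treated in Section~\ref{s_light}, the case $\beta<1/2$ in
Section~\ref{s_heavy}, and stationary ergodic environments in
Section~\ref{s_erg}.

\section{Formal definitions and results}
\label{s_results}

We use the notation of~\cite{CP}. An environment is a family
$\omega=(\omega_{xy};x,y\in\Z)$ of nonnegative numbers with
$\sum_y\omega_{xy}=1$. Under the quenched law~$\Po^x$, the walk~$(S_n)$
starts at~$x$ and moves from~$z$ to~$z+y$ with
probability~$\omega_{zy}$. The law of the environment is~$\IP$, with
expectation~$\IE$, and the sequence of rows
$(\omega_{x\,\cdot},x\in\Z)$ is always stationary and ergodic. The
shifts are $(\theta_z\omega)_{xy}=\omega_{x+z,y}$. Unless otherwise
stated, ``a.s.'' means $\Po^0$-a.s.\ for $\IP$-almost every~$\omega$.

\medskip\noindent
\textbf{Condition E.} For some $\kappa>0$, $\IP$-a.s.,
$\omega_{0,1}\geq\kappa$ and $\omega_{0,-1}\geq\kappa$.

\medskip
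Under this condition the chain is irreducible and, by ergodicity, it
is either a.s.\ recurrent or a.s.\ transient.

\begin{df}
We say that the trichotomy holds if the walk is a.s.\ recurrent, or
$S_n\to+\infty$ a.s., or $S_n\to-\infty$ a.s.
\end{df}

\subsection{Independent environments}

\noindent
\textbf{Condition C$_\beta$.} For some $\gamma<\infty$, $\IP$-a.s.,
\[
 \sum_{|y|\geq s}\omega_{0y}\leq\gamma e^{-s^\beta}
 \qquad\text{for all }s\geq1 .
\]

Define the costs of advancing by~$n$ without backtracking:
\begin{align*}
 c_n^+(x)&=-\ln\Po^x\big[S\text{ leaves }[x,x+n)\text{ to the right}\big],\\
 c_n^-(x)&=-\ln\Po^x\big[S\text{ leaves }(x-n,x]\text{ to the left}\big].
\end{align*}
They are nondecreasing in~$n$ and, under Condition~E, at most
$n\ln(1/\kappa)$. Let $\mu_n^\pm=\IE c_n^\pm(0)$.

\begin{theo}
\label{t_light}
Let the rows be i.i.d.\ and satisfy Conditions~E and~C$_\beta$ with
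$\beta>1/2$. Then the trichotomy holds. More precisely, for any~$b$
with $1/2<b<\min(\beta,1)$,
\begin{itemize}
\item[(i)] if $\sup_n n^{-b}\mu_n^+=\infty$, then $S_n\to-\infty$ a.s.;
\item[(ii)] if $\sup_n n^{-b}\mu_n^-=\infty$, then $S_n\to+\infty$ a.s.;
\item[(iii)] if both suprema are finite, the walk is a.s.\ recurrent.
\end{itemize}
In particular, the walk is recurrent if the law of a row is invariant
under $y\mapsto-y$.
\end{theo}

\begin{theo}
\label{t_heavy}
For every $\beta\in(0,1/2)$ and $\kappa\in(0,1/2)$ there is an i.i.d.\
environment, satisfying Condition~E with this~$\kappa$ and
Condition~C$_\beta$, such that a.s.
\[
 |S_n|\to\infty,\qquad \limsup_{n\to\infty}S_n=+\infty,\qquad
 \liminf_{n\to\infty}S_n=-\infty .
\]
\end{theo}

The main tool for Theorem~\ref{t_light} needs no assumption on the
tails.

\begin{prop}
\label{p_prod}
If the rows are i.i.d.\ and satisfy Condition~E, then
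\[
 \mu_n^+\mu_n^-\leq\frac{4n}{\kappa}\ln\frac{2n}{\kappa}
 \qquad\text{for all }n\geq1 .
\]
\end{prop}

\begin{rem}
For nearest neighbor walks, $\mu_n^\pm/n$ converge to the positive and
negative parts of $\IE\ln(\omega_{0,-1}/\omega_{0,1})$, so
Theorem~\ref{t_light} extends Solomon's criterion. For Sina\"{\i}'s walk
both $\mu_n^\pm$ are of order~$\sqrt n$, so Proposition~\ref{p_prod} is
optimal up to the logarithm.
\end{rem}

\subsection{Stationary ergodic environments}

Without independence the critical exponent is~$1$ instead of~$1/2$.
The first part below is a version of Andjel's theorem; we include it
because it follows in a few lines from our lemmas.

\begin{theo}
\label{t_erg}
\begin{itemize}
\item[(i)] The trichotomy holds under Condition~E if, for some
$c,\gamma>0$, $\IP$-a.s.\ $\sum_{|y|\geq s}\omega_{0y}\leq\gamma e^{-cs}$
for all~$s$.
\item[(ii)] There is a stationary ergodic environment with Condition~E
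and $\sum_{|y|\geq s}\omega_{0y}\leq e^{-s/\ln s}$ for $s\geq3$, in
which the events $\{S_n\to+\infty\}$ and $\{S_n\to-\infty\}$ both have
positive $\Po^0$-probability, for $\IP$-almost every~$\omega$.
\end{itemize}
\end{theo}

\section{Proofs for the case $\beta>1/2$}
\label{s_light}

All intervals are intervals of integers. The constants $c,C$ may
change from line to line, and never depend on the scale considered.

For a finite interval~$I$, let~$T(I)$ be the quenched mean exit time
from~$I$, maximized over the starting point. A \emph{rightward crossing}
of~$I$ is a piece of trajectory which begins to the left of~$I$, ends
to the right of~$I$, and has all its other points, if any, in~$I$.
Let~$w^+(I)$ be the supremum over~$x$ of the $\Po^x$-probability that a
rightward crossing of~$I$ begins at time~$0$. Define~$w^-(I)$ in the
same way for leftward crossings. By the Markov property, for any
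stopping time~$\tau$,
\begin{equation}
\label{cross}
 \Po^x[\text{a rightward crossing of $I$ begins before }\tau]
 \leq w^+(I)\,\Eo^x\tau .
\end{equation}

We need a standard comparison with birth-and-death chains, of the kind
used in~\cite{Sz}. Consider a chain with jumps of size at most~$r$,
possibly killed. Killing counts as an exit in the definition of~$T$,
but it is neither to the left nor to the right. Given $N\geq r$, define
the \emph{gates} and \emph{blocks}
\[
 G_i=[iN,iN+r),\qquad I_i=[(i-1)N+r,(i+1)N).
\]
Unless it is killed, the chain leaves~$I_i$ through~$G_{i-1}$
or~$G_{i+1}$. We say that~$I_i$ has \emph{right odds}~$\rho_i$ if, from
every point of~$G_i$, the probability of leaving~$I_i$ to the right is
at most $\rho_i/(1+\rho_i)$.

\begin{lmm}
\label{l_comp}
Suppose that, for $a<i<a'$, the block~$I_i$ has right odds~$\rho_i$ and
$T(I_i)\leq T_0$. Let~$J$ be the union of these blocks. From any point
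of~$G_i$, the probability of leaving~$J$ to the right is at most
$\sum_{j=a+1}^i\rho_j\cdots\rho_{a'-1}$. Moreover,
\[
 w^+(J)\leq\rho_{a+1}\cdots\rho_{a'-1},\qquad
 T(J)\leq3T_0A(a'-a)^2,
\]
where $A=1\vee\max_{a<i\leq j<a'}\rho_i\cdots\rho_j$. The reflected
statements hold for left odds.
\end{lmm}

\noindent\textit{Proof.}
Follow the index of the successive gates visited, until it
reaches~$a$ or~$a'$, and send it to~$a$ upon killing. The function
$f(i)=\sum_{j=a+1}^i\rho_j\cdots\rho_{a'-1}$, where an empty product
equals~$1$, is increasing and gives a supermartingale. Since $f(a)=0$
and $f(a')\geq1$, the first claim follows. A rightward crossing of~$J$
visits~$G_{a+1}$, which gives the bound on~$w^+(J)$.

Next, let $d_{a'}=0$ and $d_i=1+\rho_i+\rho_id_{i+1}$, so that
$d_i\leq2A(a'-a)$. The function $\sum_{j=a+1}^id_j$ has drift at
most~$-1$. Hence the mean number of moves between gates is at most
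$2A(a'-a)^2$. Each move, as well as the initial passage to a gate, has
conditional mean duration at most~$T_0$.
\qed

Until Lemma~\ref{l_short}, the rows are i.i.d.\ and Condition~E holds.
The next lemma is a quenched form of the classical argument of
restarting in an unexplored half-line, see~\cite{Kal,SZ}. It holds
for~$c_n^-$ as well.

\begin{lmm}
\label{l_rec}
Let $t\in(0,1]$ and $\eta=\IE\min(1,t^{-1}e^{-c_n^+(0)})$. For all
integers $j\geq0$,
\[
 \IP\Big[c_n^+(0)>j\ln\frac{2}{\kappa\eta t}\Big]\leq(1-\eta/2)^j .
\]
\end{lmm}

\noindent\textit{Proof.}
For $y\geq m$, let~$\pi_m(y)$ be the $\Po^0$-probability of
leaving~$[0,m)$ at~$y$, with $\pi_0=\delta_0$, and let
$Z_m=\sum_{y\geq m}\pi_m(y)=e^{-c_m^+(0)}$. These quantities are
measurable for the $\sigma$-algebra~$\mathcal F_m$ generated by the
rows in~$[0,m)$, and $\kappa Z_m\leq Z_{m+1}\leq Z_m$. For $m\leq n$,
\[
 Z_n\geq\sum_{y\geq m}\pi_m(y)e^{-c_n^+(y)}\geq tZ_mU_m,\qquad
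 U_m=\sum_{y\geq m}\frac{\pi_m(y)}{Z_m}\min(1,t^{-1}e^{-c_n^+(y)}).
\]
We have $U_m\in[0,1]$ and $\IE(U_m\mid\mathcal F_m)=\eta$. So
$U_m\geq\eta/2$ with conditional probability at least~$\eta/2$.

Put $t'=t\eta/2$, $m_0=0$ and
$m_{j+1}=\min\{m>m_j:Z_m<t'Z_{m_j}\}$. The preceding estimate at these
stopping times gives $\IP[m_j\leq n]\leq(1-\eta/2)^j$. Also,
$Z_{m_{j+1}}\geq\kappa t'Z_{m_j}$ when $m_{j+1}<\infty$. Hence
$Z_n\geq(\kappa t')^j$ on $\{m_j>n\}$.
\qed

\noindent\textit{Proof of Proposition~\ref{p_prod}.}
Let $q_n^\pm=\IE e^{-c_n^\pm(0)}$. Lemma~\ref{l_rec} with $t=1$ gives
$q_n^\pm\mu_n^\pm\leq2\ln(2/(\kappa q_n^\pm))$. We use this when
$q_n^\pm\geq1/n$, and $\mu_n^\pm\leq n\ln(1/\kappa)$ otherwise, to get
\begin{equation}
\label{qmu}
 q_n^\pm\mu_n^\pm\leq2\ln(2n/\kappa).
\end{equation}
A walk which leaves~$[0,n)$ to the right, but leaves~$[0,n]$ to the
left, must leave~$[0,n)$ exactly at~$n$. Therefore
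\[
 Z_n-Z_{n+1}=\pi_n(n)e^{-c_{n+1}^-(n)}\leq Z_ne^{-c_{n+1}^-(n)} .
\]
Since $e^{-c_{n+1}^-(n)}\leq1-\kappa$, and $-\ln(1-u)\leq u/\kappa$ for
$u\in[0,1-\kappa]$, we obtain
\[
 \mu_{n+1}^+-\mu_n^+\leq q_{n+1}^-/\kappa ,
\]
where $\mu_0^\pm=0$. The same holds with the signs exchanged. Thus
\[
 \mu_{n+1}^+\mu_{n+1}^--\mu_n^+\mu_n^-
 \leq\kappa^{-1}\big(q_{n+1}^-\mu_{n+1}^-+q_{n+1}^+\mu_{n+1}^+\big).
\]
It remains to apply~\eqref{qmu} and sum over~$n$.
\qed

We record some consequences. Lemma~\ref{l_rec} with $t=e^{-h}$ shows
that, for $h\geq0$,
\begin{equation}
\label{quant}
 \IP[c_n^\pm(0)\leq h]\geq\tfrac14\quad\Longrightarrow\quad
 \IP[c_n^\pm(0)>j(h+C)]\leq(7/8)^j\text{ for all }j .
\end{equation}
This applies to $h=2\mu_n^\pm$. So, for large~$r$, the event
\[
 \Omega_r=\big\{c_n^\pm(x)\leq C(\mu_n^\pm+1)\ln^2r
 \text{ for all }|x|\leq r^3,\ n\leq r^3\big\}
\]
has probability at least $1-r^{-10}$.

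Let~$I$ have length at most~$n$. From $x\in I$, the walk leaves~$I$
without returning to~$x$ with probability at least
$\kappa e^{-c_n^\pm(x\pm1)}$, for either sign. Hence
\begin{equation}
\label{green}
 \text{the mean number of visits to $x$ before leaving $I$ is at most }
 \kappa^{-1}e^{c_n^\pm(x\pm1)} .
\end{equation}
By Proposition~\ref{p_prod}, on~$\Omega_r$ there is for each
$n\leq r^3$ a sign for which all these costs are at most
$C\sqrt n\ln^3r$. So, on~$\Omega_r$,
\begin{equation}
\label{time}
 T(I)\leq\exp\big(C|I|^{1/2}\ln^3r\big)
 \qquad\text{for all intervals }I\subset[-r^2,r^2].
\end{equation}

Now assume also Condition~C$_\beta$, fix~$b$ as in
Theorem~\ref{t_light}, and choose $\lambda\in(b/\beta,1)$. We first show
that a given site can be hit exactly at a moderate cost.

\begin{lmm}
\label{l_hit}
Let~$r$ be large, $\omega\in\Omega_r$, and
$0\leq u\leq y\leq u'\leq r$. From at least one of the points $u,u'$,
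the walk hits~$y$ before going below $\min(u,y-r^\lambda)$ with
probability at least~$e^{-r^b}$.
\end{lmm}

\noindent\textit{Proof.}
Let $s_j=r^{\lambda^j}$, and let~$j_0$ be the first index with
$s_{j_0}\leq\sqrt r$; it does not depend on~$r$. We prove the following
by downward induction on~$j$. If $v\leq y\leq v'$ are within
distance~$s_j$ of~$y$, then from one of $v,v'$ the walk hits~$y$ before
going below $\min(v,y-s_{j+1})$ with probability at least
$\exp(-C_j\sqrt r\ln^3r)$. The case $j=0$ gives the lemma.

For $j=j_0$ the claim follows from Condition~E. Let $j<j_0$ and
$v<y<v'$, and put $h=C\sqrt{s_j}\ln^3r$. At least one of the following
has probability at least~$e^{-h}$: the walk from~$v$ leaves~$[v,y)$ to
the right, or the walk from~$v'$ leaves~$(y,v']$ to the left.
By~\eqref{time}, the probability that this exit is made by a jump
longer than~$s_{j+1}$ is at most
\[
 \gamma\exp\big(C\sqrt{s_j}\ln^3r-s_j^{\lambda\beta}\big)\leq e^{-h}/2,
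\]
since $\lambda\beta>1/2$ and $s_j>\sqrt r$. If the exit jump is not
longer than~$s_{j+1}$, the induction hypothesis applies to its two
endpoints, and the walk visits both of them. We conclude by the strong
Markov property at the first visit to a point for which the bound of
step~$j+1$ holds.
\qed

Call an integer~$r$ a \emph{blocking scale} if
$\IP\big[w^+([0,r))\leq e^{-r^b}\big]\geq1/2$.

\begin{lmm}
\label{l_noblock}
If there are only finitely many blocking scales, then
$\mu_n^+=O(n^b)$.
\end{lmm}

\noindent\textit{Proof.}
Let~$r$ be large and $s=\lceil r^\lambda\rceil$. With probability at
least~$1/4$ we have $\omega\in\Omega_r$, $w^+([0,r))>e^{-r^b}$ and
$c_{2s}^+(0)\leq8\mu_{2s}^+$. Fix such an~$\omega$.

Crossings of~$[0,r)$ which contain a jump longer than~$s$ have
probability at most $(1+T([0,r)))\gamma e^{-s^\beta}\leq e^{-r^b}/2$,
by~\eqref{time} and $\lambda\beta>b$. All the other crossings
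visit~$[s,2s)$. So there is $y\in[s,2s)$ from which the walk
leaves~$[0,r)$ to the right with probability at least~$e^{-r^b}/2$.

From~$0$, the walk leaves~$[0,y)$ to the right, at some point~$u'$, with
probability at least $\exp(-8\mu_{2s}^+)$. Either $u'\geq r$, or
Lemma~\ref{l_hit} applies to $0\leq y\leq u'$, with
$\min(0,y-r^\lambda)=0$. It follows that
$c_r^+(0)\leq8\mu_{2s}^++2r^b+\ln2$. By~\eqref{quant},
\[
 \mu_r^+\leq C\big(\mu_{2\lceil r^\lambda\rceil}^++r^b\big)
\]
for all large~$r$. As $\lambda<1$, the lemma follows by induction.
\qed

\begin{lmm}
\label{l_block}
If there are infinitely many blocking scales, then $S_n\to-\infty$ a.s.
\end{lmm}

\noindent\textit{Proof.}
Choose $\delta>0$ with $(1+\delta)b<\beta$ and $(1+\delta)/2<b$.
Let~$r$ be a large blocking scale and $r'=\lfloor r^{1+\delta}\rfloor$.
We claim that
\begin{equation}
\label{nextscale}
 \IP\big[w^+([0,r'))\leq e^{-(r')^b}\big]\geq1-2r^{-10}.
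\end{equation}
Since $w^+([0,r))\geq\kappa e^{-c_r^+(0)}$, we have
$\mu_{4r}^+\geq\mu_r^+\geq r^b/3$. Proposition~\ref{p_prod} gives
$\mu_{4r}^-\leq Cr^{1-b}\ln r$. So, on~$\Omega_r$, we have
$c_{4r}^-(x)\leq\sqrt r$ for all $|x|\leq r^3$.

Kill the walk at its first jump longer than~$r$, and write~$\hat w^+$
for the crossing probabilities of the killed walk. Take gates of
width~$r$ with $N=2r$. On~$\Omega_r$, each block contained in~$[0,r')$
has right odds~$e^{\sqrt r}$. The events
\[
 \big\{\hat w^+([2ri+r,2ri+2r))\leq e^{-r^b}\big\},\qquad i\in\Z,
\]
are independent and have probability at least~$1/2$. If the $i$th of
them occurs, then~\eqref{cross} and~\eqref{time} show that~$I_i$ has
right odds~$e^{-r^b/2}$. At least $r^\delta/3$ blocks are contained
in~$[0,r')$; let~$J$ be their union. Outside an event of probability
$\exp(-cr^\delta)$, at least a third of the corresponding events occur,
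and then $\hat w^+(J)\leq\exp(-cr^{b+\delta})$ by Lemma~\ref{l_comp}.
A crossing of~$[0,r')$ contains either a jump longer than~$r$ or a
crossing of~$J$ without such jumps. Hence
\[
 w^+([0,r'))\leq\big(1+T([0,r'))\big)
 \big(e^{-cr^{b+\delta}}+\gamma e^{-r^\beta}\big).
\]
With~\eqref{time}, this proves~\eqref{nextscale}.

In particular~$r'$ is blocking, so we can iterate and obtain scales
$r_{j+1}=\lfloor r_j^{1+\delta}\rfloor$. By~\eqref{time},
\eqref{nextscale} and the Borel--Cantelli lemma, $\IP$-a.s.\ for all
large~$j$,
\[
 w^+([-r_j,0))\vee w^+([1,r_j])\leq e^{-r_j^b},\qquad
 T([-r_{j+1},r_{j+1}])\leq e^{r_j^b/2}.
\]
By~\eqref{cross}, the walk from~$0$ leaves $[-r_j,r_j]$ to the left with
probability at least $1-e^{-r_j^b/2}$. Likewise, from any $x<-r_j$ it
enters~$[0,\infty)$ before $(-\infty,-r_{j+1})$ with probability at
most~$e^{-r_j^b/2}$. These bounds are summable in~$j$. So a.s.\ the walk
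visits~$[0,\infty)$ only finitely many times, and irreducibility gives
$S_n\to-\infty$.
\qed

Let~$\zeta$ be the entrance time of~$[0,\infty)$. The next lemma does not
use independence. Its second half follows the martingale argument of
Zerner and Merkl~\cite{ZM}.

\begin{lmm}
\label{l_short}
Let the environment be stationary ergodic and satisfy Condition~E.
Suppose that there are random variables~$\eps_s(\omega)$, tending to~$0$
$\IP$-a.s.\ as $s\to\infty$, such that
$\Po^x[\zeta<\infty,S_\zeta>s]\leq\eps_s(\omega)$ for all $x<0$. Then the
trichotomy holds.
\end{lmm}

\noindent\textit{Proof.}
We may suppose that the walk is transient. For $x<0$,
\begin{equation}
\label{hit0}
 \Po^x[S\text{ hits }0]\geq\kappa^s\big(\Po^x[\zeta<\infty]-\eps_s\big).
\end{equation}
On the event that the walk changes sign infinitely often, L\'evy's
zero-one law gives $\Po^{S_n}[\zeta<\infty]\to1$. By~\eqref{hit0}, the
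conditional probability of a later visit to~$0$ then does not tend to
zero. By transience this event is null. So a.s.\ $S_n$ tends
to~$+\infty$ or to~$-\infty$.

Let $h(x)=\Po^x[S_n\to+\infty]$. If the trichotomy fails, then by
irreducibility and ergodicity $0<h(x)<1$ for all~$x$, $\IP$-a.s.
Choose $\delta>0$, and then~$s$, so that both $\{h(0)\geq2\delta\}$ and
$\{h(0)\leq1-\delta,\ \eps_s\leq\delta\}$ have positive probability. By
the ergodic theorem, infinitely many $y>0$ satisfy $h(y)\leq1-\delta$
and $\eps_s(\theta_y\omega)\leq\delta$. On $\{h(0)\geq2\delta\}$, each
such~$y$ is hit from~$0$ with probability at least~$\kappa^s\delta$,
by~\eqref{hit0}. So, with positive probability, infinitely many of them
are hit. On that event $S_n\to+\infty$, and hence $h(S_n)\to1$, a
contradiction.
\qed

\noindent\textit{Proof of Theorem~\ref{t_light}.}
Part~(i) follows from Lemmas~\ref{l_noblock} and~\ref{l_block}, and
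part~(ii) is its reflection.

Suppose that $\mu_n^+=O(n^b)$. For $x,u<0$, the Markov property gives
\[
 \Po^x[S\text{ hits $u$ before }\zeta]
 \leq e^{c_{|u|}^+(u)}\,\Po^x[\zeta<\infty].
\]
As in~\eqref{green}, the mean number of visits to~$u$ before~$\zeta$,
starting from~$u$, is at most $\kappa^{-1}\exp(c_{|u|}^+(u+1))$. Summing
over the position before time~$\zeta$, we obtain
\begin{equation}
\label{over}
 \Po^x[\zeta<\infty,S_\zeta>s]\leq\eps_s\,\Po^x[\zeta<\infty]
 \qquad\text{for all }x<0,
\end{equation}
where
\[
 \eps_s=\frac\gamma\kappa\sum_{u<0}
 \exp\big(c_{|u|}^+(u)+c_{|u|}^+(u+1)-(|u|+s)^\beta\big).
\]
The event~$\Omega_r$ occurs for all large~$r$, $\IP$-a.s., so the costs
in this sum are $O(|u|^b\ln^2|u|)$. Thus $\eps_s\to0$, and the
trichotomy holds by Lemma~\ref{l_short}.

We now exclude that $S_n\to-\infty$ a.s. Let
$F(y)=\Po^0[\sup_nS_n\geq y]$. By~\eqref{over}, for $y\geq1$,
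\[
 F(y+D)\leq F(y)\,\chi(\theta_y\omega),\qquad
 \chi=\eps_s+\max_{0\leq u\leq s}\Po^u[\sup\nolimits_nS_n\geq D].
\]
If $S_n\to-\infty$ a.s., we can choose~$s$, and then~$D$, so that
$\IP[\chi\leq1/2]\geq1/2$. Since~$F$ is nonincreasing, $-\IE\ln F(n)$
then grows at least linearly. This contradicts
$-\IE\ln F(n)\leq\mu_n^+=O(n^b)$. In the same way, $\mu_n^-=O(n^b)$
excludes that $S_n\to+\infty$ a.s. This proves~(iii).
\qed

\section{Proofs for the case $\beta<1/2$}
\label{s_heavy}

We first define the environment. Fix $\eps\in(0,1/2)$ with
$2\beta(1+2\eps)<1$. A large constant~$m$, and then a large
integer~$L_0$, will be chosen below. Put
\begin{align*}
 L_{k+1}&=\lfloor L_k^{1+2\eps}\rfloor, & H_k&=2L_k^\beta, &
 W_k&=\eps\ln L_k,\\
 M_{k+1}&=\big\lfloor\delta_kL_ke^{W_k}/W_k\big\rfloor, &
 \delta_k&=W_k^{-1/4}.
\end{align*}
As $L_0\to\infty$, uniformly in $k\geq1$,
\begin{equation}
\label{scales}
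 \frac{H_{k+1}}{H_k}=L_k^{2\beta\eps+o(1)},\qquad
 \frac{L_k}{M_k}=L_k^{\eps/(1+2\eps)+o(1)},\qquad
 \frac{M_{k+1}}{L_k}=L_k^{\eps+o(1)} .
\end{equation}
By the choice of~$\eps$, the last two ratios exceed the first by a
positive power of~$L_k$. Also, $H_1/\sqrt{M_1}\to0$.

The walk has moves of levels $0,1,2,\ldots$. The moves of level~$0$
from~$x$ are the steps~$+1$ and~$-1$. Their probabilities add up to
$1-e^{-H_1/2}$, and the ratio of the second to the first is
\[
 \exp\big(H_1(\xi_x/\sqrt{M_1}-m/M_1)\big),
\]
where the~$\xi_x$ are independent fair signs. For $k\geq1$, each site is
\emph{$k$-marked} with probability $W_k/L_k$, independently of
everything else. With $\sigma_k=(-1)^k$, the moves of level~$k$ are:
\begin{itemize}
\item[(a)] at every site, the jumps $\sigma_ky$ for
$M_k\leq y\leq3M_k$, each with probability~$e^{-H_k}$;
\item[(b)] at every site, the jump $-\sigma_kM_k$, with
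probability~$e^{-4H_k}$;
\item[(c)] at $k$-marked sites only, the jump $\sigma_kL_k$ with
probability~$e^{-H_k}$, and the jumps $\sigma_ky$ for $1\leq y<L_k$,
each with probability~$e^{-4H_k}$.
\end{itemize}
With the remaining probability the walk stays in place. Moves with the
same displacement are distinguished in the proof, and their
probabilities are added to define~$\omega$.

For large~$L_0$, the moves of level $k\geq1$ have total probability at
most~$e^{-3H_k/4}$, and those of levels at least~$k$ have total
probability at most $2e^{-3H_k/4}\leq e^{-H_k/2}=e^{-L_k^\beta}$. Moves of
level~$k$ have size at most~$L_k$. So the environment is well defined,
is i.i.d., and satisfies Condition~C$_\beta$. It satisfies Condition~E
with any given $\kappa<1/2$ if~$L_0$ is large.

Let~$S^{(k)}$ be the walk in which the moves of levels above~$k$ are
replaced by staying in place. The roles of the three moves are as
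follows. When a rare obstacle delays~$S^{(k-1)}$, move~(a) brings the
walk to a nearby marked site, if there is one, and move~(c) throws it
far back. This reverses the drift. Move~(b) limits the delay at the
other obstacles. Finally, the rare stretches longer than~$L_k$ with no
marks are the obstacles for~$S^{(k)}$.

We use an elementary fact about runs of blocks. Let $c_0=1/920$ and
$p_0=2^{-920}$. Suppose that each block is \emph{bad} with probability
at most $p\leq p_0$, independently for blocks whose indices have the
same parity; the other blocks are \emph{good}. A run of~$n$ consecutive
blocks is \emph{regular} if at most~$n/230$ of them are bad. It fails
to be regular with probability at most $2^np^{n/460}\leq p^{c_0n}$.
Consequently:
\begin{itemize}
\item[(R1)] for large~$L$, with probability at least $1-L^{-10}$, all
runs of at least $\ln^2L$ blocks with indices in $[-L^3,L^3]$ are
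regular;
\item[(R2)] with probability at least $1-2p^{c_0}$, all runs extending
from a given block in a given direction are regular.
\end{itemize}
If good blocks have odds~$e^{-H/2}$ and bad blocks have odds~$e^{57H}$,
the product of the odds over a regular run of~$n$ blocks is at
most~$e^{-Hn/4}$. On the event in~(R1), we may then take
$A\leq\exp(57H\ln^2L)$ in Lemma~\ref{l_comp}.

In the next proposition, statements are written for odd~$k$; for
even~$k$ they are to be reflected by $x\mapsto-x$.

\begin{prop}
\label{p_ind}
One can choose~$m$ so that, for all large~$L_0$, there are summable
sequences $p_k\leq p_0$ and~$\eta_k$ with the following properties, for
all $k\geq1$.
\begin{itemize}
\item[$(\mathrm A_k)$] With $\IP$-probability at least $1-p_k$, the
walk~$S^{(k-1)}$ satisfies $T((-6M_k,6M_k))\leq e^{H_k/10}$, and
$w^-(J)\leq e^{-H_k}$ for some interval $J\subset[-3M_k,0)$.
\item[$(\mathrm B_k)$] With $\IP$-probability at least~$W_k^{-1/2}$, the
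walk~$S^{(k-1)}$ satisfies $w^+(J)\leq e^{-4H_k}$ for some interval
$J\subset[0,M_k)$.
\item[$(\mathrm C_k)$] With $\IP$-probability at least $1-\eta_k$, from
every $x\in[6M_k,9M_k)$ the walk~$S^{(k)}$ leaves
$(-6M_{k+1},6M_{k+1})$ without visiting~$0$ with probability at least
$1-e^{-H_k/5}$.
\end{itemize}
\end{prop}

\noindent\textit{Proof.}
We start with $(\mathrm A_1)$ and $(\mathrm B_1)$, with $p_1=p_0$. By
Donsker's theorem, the partial sums of $\xi_x/\sqrt{M_1}-m/M_1$, on the
spatial scale~$M_1$, converge to $V(t)=B(t)-mt$, where~$B$ is a two-sided
Brownian motion. Fix~$m$ so large that, with probability greater than
$1-p_0$,
\[
 \max_{-6\leq s\leq t\leq6}\big(V(t)-V(s)\big)<\tfrac1{20}
 \qquad\text{and}\qquad V(0)-V(-3)<-1 .
\]
Lemma~\ref{l_comp} for left odds, with $N=r=1$, then gives
$(\mathrm A_1)$ for large~$L_0$. The event $\{V(1)>4\}$ has a positive
probability which does not depend on~$L_0$, whereas $W_1\to\infty$. So
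the same lemma for right odds gives $(\mathrm B_1)$.

Now assume $(\mathrm A_k)$ and $(\mathrm B_k)$. We prove
$(\mathrm A_{k+1})$, $(\mathrm B_{k+1})$ and $(\mathrm C_k)$. By
reflection we may take~$k$ odd, so that (a) and~(c) go to the left.
We drop the index~$k$ and use a prime for the index~$k+1$. Marks and
moves (a), (b), (c) are those of level~$k$. All estimates hold for~$L_0$
large, uniformly in~$k$.

\medskip\noindent
\emph{Step 1: adding moves (a) and (b).}
Let~$Y$ be the walk~$S^{(k)}$ with moves~(c) replaced by staying in
place. Use gates with $r=3M$ and $N=6M$. Call the block~$I_i$ good if
the event in $(\mathrm A_k)$, shifted by~$6Mi$, occurs. This event
depends only on the rows of~$S^{(k-1)}$ in $(6Mi-6M,6Mi+6M)$.

Start in the gate of a good block. The probability that~$Y$ uses (a)
or~(b) before leaving the block is at most $e^{H/10}e^{-3H/4}$.
By~\eqref{cross}, the probability that~$S^{(k-1)}$ leaves it to the
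left is at most $e^{H/10}e^{-H}$. So good blocks have left
odds~$e^{-H/2}$ for~$Y$. In any block, six successive moves~(b) lead
from the gate to the right exit, and nine suffice from any point. So
every block has left odds~$e^{24H}$ and $T_Y(I_i)\leq9e^{36H}$.

Let~$\Gamma$ be the event in~(R1) for these blocks. On~$\Gamma$,
Lemma~\ref{l_comp} gives
\begin{equation}
\label{Ytime}
 T_Y([-L^2,L^2])\leq\exp(H\ln^3L).
\end{equation}
Moreover, on~$\Gamma$ every subinterval of $[-L^2,L^2]$ of length at
least~$L/W$ contains an interval~$J$ with
\begin{equation}
\label{Ywall}
 w_Y^-(J)\leq\exp\Big(-\frac{cHL}{WM}\Big)\leq e^{-4H'},
\end{equation}
where we used~\eqref{scales}. Finally, by~(R2) and Lemma~\ref{l_comp},
with $\IP$-probability at least $1-2p_k^{c_0}$,
\begin{equation}
\label{Yback}
 \Po^x[Y\text{ ever enters }(-\infty,3M)]\leq\sum_{j\geq1}e^{-Hj/4}
 \qquad\text{for all }x\in[6M,9M).
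\end{equation}

\medskip\noindent
\emph{Step 2: catchers.}
Write $Z=S^{(k)}$. A marked site~$z$ is a \emph{catcher} if
$(z+2M,z+3M]$ contains an interval~$J$ with $w^+(J)\leq e^{-4H}$ for the
walk~$S^{(k-1)}$. Let~$z$ be a catcher and start~$Z$ at some $x\leq z$. We
claim that, with probability at least $1-5e^{-2H}$,
\begin{equation}
\label{catch}
 \begin{gathered}
 Z\text{ does not exceed $z+3M$ before its first move (c),}\\
 \text{and this move, if it occurs, has size }L .
 \end{gathered}
\end{equation}

Let $K=[z+M,z+3M]$. From each point of~$K$, the walk jumps to~$z$ and
then makes a move~(c) with probability at least~$e^{-2H}$. So the mean
time spent in~$K$ before the first move~(c) is at most~$2e^{2H}$. To
exceed $z+3M$, the walk must cross~$J$ to the right. Jumps to the right
have size at most~$M$, so all steps of this crossing are made from~$K$.
The crossing contains no move~(a), since $|J|\leq M$. If it takes place
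before the first move~(c), it therefore either contains a move~(b), or
uses no move of level~$k$. A path of the latter kind has no larger
probability for~$Z$ than for~$S^{(k-1)}$. So the first part
of~\eqref{catch} fails with probability at most
$2e^{2H}(e^{-4H}+e^{-4H})$. The second part fails with probability at
most~$Le^{-3H}$, which proves the claim.

\medskip\noindent
\emph{Step 3: the blocks for~$Z$.}
From now on use gates with $r=L$ and $N=4L$, so that
$G_i=[4Li,4Li+L)$ and $I_i=[4Li-3L,4Li+4L)$. Call~$I_i$ good if each of
its subintervals of length~$\lfloor L/4\rfloor$ contains a catcher.
Blocks of the same parity are good independently.

In a stretch of length~$5M$, one of the first~$M$ sites is marked with
probability at least $MW/(2L)$. By $(\mathrm B_k)$, the first such site
is a catcher with conditional probability at least~$W^{-1/2}$. This
event is determined by the variables in the stretch. Hence an interval
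of length~$\lfloor L/8\rfloor$ has no catcher with probability at most
$\exp(-c\sqrt W)$, and
\begin{equation}
\label{Zbad}
 \IP[I_i\text{ is bad}]\leq Ce^{-c\sqrt W}\leq p_0 .
\end{equation}

Start in the gate of a good block, and cut the trajectory into
\emph{stages}, each ending with a move~(c). For a stage starting
at~$x$, apply~\eqref{catch} to a catcher in $[x,x+L/4)$. With
probability at least $1-5e^{-2H}$ the stage is \emph{successful}: the
walk stays below $x+L/3$ and, if the stage ends, it ends below
$x-2L/3$. Within six successful stages the walk leaves the block to the
left. So good blocks have right odds~$e^{-H/2}$.

To control the bad blocks, let~$\Lambda$ be the event that every
interval of length~$L$ in $[-8M',8M']$ contains a mark. If~$\Lambda$
fails, there are~$L$ unmarked sites either at the left end of this
window or right after a mark. Since $M'We^{-W}/L\leq\delta_k$,
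\begin{equation}
\label{Lambda}
 \IP[\Lambda^c]\leq(1+CM'W/L)e^{-W}\leq C\delta_k .
\end{equation}
Suppose that~$\Lambda$ occurs and that~$I_i$ meets $[-7M',7M']$. From a
marked site $z\in I_i$, the walk can jump to the leftmost mark in
$[z-L,z)$ with probability at least~$e^{-4H}$. Two such jumps cover a
distance greater than~$L$. So from~$z$ the walk leaves~$I_i$ to the left
within~$14$ steps with probability at least~$e^{-56H}$. Now choose a
mark $z\in[4Li+L,4Li+2L)$. To go from~$G_i$ to the right exit, the walk
must visit $[z+M,z+2M)$, from where a move~(a) leads to~$z$.
Thus~$I_i$ has right odds~$e^{57H}$.

The walks~$Z$ and~$Y$ agree until they visit a mark. So on
$\Gamma\cap\Lambda$, by~\eqref{Ytime}, from any starting point~$Z$
leaves such a block within time $2\exp(H\ln^3L)+14$ with probability
at least~$e^{-56H}/2$. This gives
\begin{equation}
\label{Ztime}
 T_Z(I_i)\leq\exp(2H\ln^3L).
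\end{equation}

\medskip\noindent
\emph{Step 4: proof of $(\mathrm A_{k+1})$.}
Suppose that $\Gamma$, $\Lambda$ and the event in~(R1) for the blocks of
Step~3 all occur. By Lemma~\ref{l_comp}, \eqref{Ztime}
and~\eqref{scales},
\[
 T_Z((-6M',6M'))\leq\exp(3H\ln^3L)\leq e^{H'/10}.
\]
Also, the union~$J$ of the blocks contained in $(0,3M']$ satisfies
\[
 w_Z^+(J)\leq\exp(-cHM'/L)\leq e^{-H'} .
\]
This is $(\mathrm A_{k+1})$, in its reflected form, with
$p_{k+1}=C\delta_k\leq p_0$. Since~$W_k$ grows geometrically, the
sequence~$(p_k)$ is summable.

\medskip\noindent
\emph{Step 5: proof of $(\mathrm B_{k+1})$.}
Let $D=\lceil L/W\rceil$. Say that there is a \emph{hole} at~$x$ if~$x$
is marked and $(x,x+L+D]$ has no marks. In a stretch of length~$3L$, the
events of a hole at each of the first~$L$ sites are disjoint and are
determined by the marks in the stretch. Their total probability is
\[
 W(1-W/L)^{L+D}\geq cWe^{-W}.
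\]
Using $\lfloor M'/(3L)\rfloor$ disjoint stretches, we see that
$(-M',0]$ contains a hole with probability at least~$c\delta_k$.

If there is a hole at~$x$, no leftward crossing of an interval
$J\subset(x,x+D]$ can contain a move~(c). Hence
$w_Z^-(J)\leq w_Y^-(J)$, and on~$\Gamma$ we may choose~$J$ as
in~\eqref{Ywall}. Since $c\delta_k-L^{-10}\geq W_{k+1}^{-1/2}$, this
proves $(\mathrm B_{k+1})$.

\medskip\noindent
\emph{Step 6: proof of $(\mathrm C_k)$.}
Suppose that~\eqref{Yback} and~$\Lambda$ hold, that the block~$I_0$ of
Step~3 is good, and that all the runs $I_{-j},\ldots,I_{-1}$ are
regular. By~(R2), \eqref{Zbad} and~\eqref{Lambda}, this fails with
probability at most
\[
 \eta_k=2p_k^{c_0}+C\delta_k+Ce^{-c\sqrt{W_k}},
\]
which is summable.

Start~$Z$ at $x\in[6M,9M)\subset G_0$. Until its first move~(c) it
agrees with~$Y$. So by~\eqref{Yback} it stays positive during that time,
except with probability~$Ce^{-H/4}$. Except with
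probability~$30e^{-2H}$, all the stages until the exit from~$I_0$ are
successful. In that case the first stage ends below~$-L/2$, and the
later ones stay below~$-L/6$. Thus the walk jumps over the origin and
reaches~$G_{-1}$ without visiting it. From~$G_{-1}$, Lemma~\ref{l_comp}
bounds the probability of entering $[0,\infty)$ before
$(-\infty,-6M']$ by $\sum_{j\geq1}e^{-Hj/4}$. The three errors add up
to at most~$e^{-H/5}$.
\qed

\noindent\textit{Proof of Theorem~\ref{t_heavy}.}
Start~$S$ at~$0$ and let~$\tau_k$ be its exit time from $(-6M_k,6M_k)$.
Couple~$S$ with each~$S^{(k)}$ so that they agree until the first move
of level above~$k$. Suppose that the event in $(\mathrm A_k)$ occurs.
Then~$S$ uses a move of level at least~$k$ by time~$\tau_k$ with
probability at most $2e^{H_k/10-3H_k/4}$. By~\eqref{cross},
$S^{(k-1)}$ exits on the side~$\sigma_k$ with probability at most
$e^{H_k/10-H_k}$. So, with quenched probability at least
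$1-e^{-H_k/2}$,
\[
 S=S^{(k-1)}\text{ up to time }\tau_k,\qquad
 \sigma_{k-1}S_{\tau_k}\in[6M_k,9M_k).
\]
We use this for~$k$ and~$k+1$, and apply $(\mathrm C_k)$ at
time~$\tau_k$. Averaged over the environment, the probability that
$S_{\tau_k}$ does not have the sign~$\sigma_{k-1}$, or that~$S$ visits~$0$
during $[\tau_k,\tau_{k+1}]$, is at most
\[
 p_k+p_{k+1}+\eta_k+3e^{-H_k/5}.
\]
This is summable. By the Borel--Cantelli lemma, a.s.\ the origin is
visited finitely many times, and the signs of~$S_{\tau_k}$ eventually
alternate. The first fact and irreducibility give $|S_n|\to\infty$, and
the second gives the two remaining claims.
\qed

\section{Proofs for stationary ergodic environments}
\label{s_erg}

\noindent\textit{Proof of Theorem~\ref{t_erg}(i).}
We may suppose that the walk is transient. Let~$g(x)$ be the quenched
mean number of visits to~$x$ starting from~$x$. By Condition~E,
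$\kappa^2\leq g(x+1)/g(x)\leq\kappa^{-2}$. So $\ln g$ is a stationary
sequence with bounded increments. By the ergodic theorem
$x^{-1}\ln g(x)$ converges as $x\to-\infty$, and by stationarity the
limit is~$0$. Lemma~\ref{l_short} then applies with
$\eps_s=\gamma\sum_{u<0}g(u)e^{-c(|u|+s)}$.
\qed

The example for part~(ii) is hierarchical, in the spirit of the
multidimensional examples of~\cite{ZM,BZZ}.

\medskip\noindent\textit{Proof of Theorem~\ref{t_erg}(ii).}
For $k\geq3$ let $\ell_k=2^{4^k}$ and $a_k=2^{-k}\ell_k$. Let~$U$ be a
uniform $2$-adic integer. The points congruent to~$U$ modulo~$\ell_k$
divide~$\Z$ into \emph{cells} $[u,u+\ell_k)$ of level~$k$. In the cell
with midpoint $z=u+\ell_k/2$, place a \emph{positive trap} $[z-2a_k,z)$
with center $z-a_k$, and a \emph{negative trap} $[z,z+2a_k)$ with
center $z+a_k$. Each trap of a higher level is a union of cells of
level~$k$. Call a trap \emph{free} if it meets no trap of a higher
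level. Since $\sum_ka_k/\ell_k<\infty$, a.s.\ each site lies in finitely
many traps, and there are free traps of both signs at all large levels.

A site outside all traps steps by~$\pm1$ with equal probabilities.
Any other site follows the highest trap containing it. If it is not the
center of that trap, it steps towards the center with
probability~$2/3$ and away from it with probability~$1/3$. At the center
of a trap of level~$k$, the steps~$\pm1$ have probability~$1/3$ each, and
the jump of size~$\ell_k$ with the sign of the trap has probability
$\exp(-\ell_k/\ln\ell_k)$. Otherwise the walk stays in place. This
environment is a factor of the $2$-adic odometer, so it is stationary
and ergodic. It satisfies Condition~E and the required tail bound.

Start at the center of a free positive trap of a large level~$k$. By
the gambler's ruin estimate, the walk leaves the trap by the long jump,
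except with probability
\[
 C2^{-a_k}\exp(\ell_k/\ln\ell_k)\leq e^{-a_k/3}.
\]
It lands at the center of the positive trap in the next cell. After at
most~$\ell_{k+1}$ such jumps it arrives for the first time in a cell
covered by higher traps. All of these are positive: a negative trap is
immediately preceded by a positive one, and the previous cell was not
covered. The highest of them is free, and the walk is at distance at
least~$\ell_k/4$ from its ends. So the walk reaches its center before
leaving it, except with probability~$2^{-\ell_k/4}$, and we can repeat
the argument at a higher level.

The series $\sum_k(\ell_{k+1}e^{-a_k/3}+2^{-\ell_k/4})$ converges. Hence,
from the center of a free positive trap of high enough level,
$S_n\to+\infty$ with positive probability. The same argument for
negative traps gives $S_n\to-\infty$ with positive probability. By
irreducibility, both events have positive probability from the origin.
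\qed

\end{document}
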